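\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Failure of higher integrability for orthotropic integrals]{Failure of higher integrability for vector-valued minimizers of orthotropic integrals with standard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthotropic functionals; elliptic systems; higher integrability; singular minimizers.}
\subjclass[2020]{49N60, 35J50, 35J70}

\begin{abstract}
For every $\tau>1$ and every sufficiently large even $p$ we show that, in high dimension, the integral $\int\sum_i|u_{x_i}|^p\,dx$ has a continuous vector-valued local minimizer whose gradient is not in $L^{\tau p}_{\rm loc}$. Its scalar minimizers are known to be of class $C^{1,\alpha}$. The singularity persists for smooth, strongly elliptic variants of the energy density.
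\end{abstract}

\maketitle

\section{Introduction}

We study the gradient of local minimizers of the integral
\begin{equation}\label{F}
F(u)=\int_\Omega f(Du)\,dx,\qquad f(\xi)=\sum_{i=1}^n\big(m^2+|\xi_i|^2\big)^{\frac p2}+\varepsilon|\xi|^p .
\end{equation}
Here $\Omega\subset\R^n$ is a bounded open set, $u:\Omega\to\R^N$, $p\ge2$, $m,\varepsilon\ge0$, and $\xi_i\in\R^N$ is the $i$-th column of the matrix $\xi$. A map $u\in W^{1,p}(\Omega;\R^N)$ is a local minimizer if $F(u)\le F(u+\varphi)$ for all $\varphi\in C_0^\infty(\Omega;\R^N)$. The model case $m=\varepsilon=0$ is the \emph{orthotropic} integral, whose Euler system is
\begin{equation}\label{system}
\sum_{i=1}^n\big(|u_{x_i}|^{p-2}u_{x_i}\big)_{x_i}=0 .
\end{equation}

When $N>1$, everywhere gradient bounds are usually proved under the structure condition of Uhlenbeck \cite{Uhl},
\begin{equation}\label{radial}
f(x,\xi)=g(x,|\xi|).
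\end{equation}
Under \eqref{radial}, Cupini, Marcellini, Mascolo and Passarelli di Napoli \cite{CMMP} obtain Lipschitz continuity for densities with $p,q$-growth whose ellipticity may degenerate in $x$. However, the anisotropic integrals from which the theory of $p,q$-growth started \cite{Gia,Mar} do not satisfy \eqref{radial}. Like \eqref{F}, they have the weaker structure
\begin{equation}\label{columns}
f(x,\xi)=g(x,|\xi_1|,\dots,|\xi_n|).
\end{equation}
Under suitable growth conditions, \eqref{columns} is enough for the local boundedness of vector-valued minimizers, also in the degenerate setting; see Ambrosio, Cupini and Mascolo \cite{ACM} and the references there. It is natural to ask how much regularity of the gradient it gives. The answer is very little, even with constant coefficients and a single growth exponent.

\begin{theorem}\label{t:main}
For every $\tau>1$ there exist $N$ and $p_0$ with the following property. For every even integer $p\ge p_0$ there are $n\in\mathbb N$ and $\varepsilon_0>0$ such that, for all $m\ge0$ and $0\le\varepsilon\le\varepsilon_0$, the functional \eqref{F} has a H\"older continuous local minimizer $u:B_1\subset\R^n\to\R^N$ with
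\begin{equation}\label{notint}
\int_{B_\rho}|Du|^{\tau p}\,dx=+\infty\qquad\text{for every }\rho\in(0,1).
\end{equation}
\end{theorem}

The scalar case is entirely different. For $N=1$ and $p\ge2$, solutions of \eqref{system} are locally Lipschitz by a theorem of Bousquet, Brasco, Leone and Verde \cite{BBLV}. Bousquet and Brasco \cite{BB} extended this to bounded minimizers with arbitrary exponents $p_i\ge2$. Very recently Lee, Ok and Stroffolini \cite{LOS} and Guan, Liang, Wang and Zhou \cite{GLWZ} proved $C^{1,\alpha}$ regularity in every dimension.

For $N>1$, partial regularity under anisotropic growth goes back to Acerbi and Fusco \cite{AF}. The results closest to our question are those of Bildhauer and Fuchs \cite{BF1,BF2} on integrals of splitting type. For bounded vector-valued minimizers they raise the integrability exponent of the gradient from $p$ to $p+2$, independently of the dimension; they reach every finite exponent if $n=2$ or $N=1$. The exponent $p+2$ is also available for strongly convex densities with no structure at all \cite{CKP}. As far as we know, it was open whether solutions of \eqref{system} have gradients in $L^s_{\rm loc}$ for every $s$.

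Theorem \ref{t:main} determines the dimension-free exponent to leading order. Let $s(p)$ be the supremum of those $s$ for which all bounded solutions of \eqref{system}, in all dimensions, belong to $W^{1,s}_{\rm loc}$. Then
\[
s(p)=p+o(p)\qquad\text{as $p\to\infty$ through the even integers,}
\]
which is what one has for general convex densities.

The singularity is caused neither by a gap between exponents nor by the degeneracy of \eqref{system}. If $m,\varepsilon>0$, the density in \eqref{F} is a polynomial and
\[
c\,(1+|\xi|^2)^{\frac{p-2}2}|\zeta|^2\le\langle f_{\xi\xi}(\xi)\zeta,\zeta\rangle\le C\,(1+|\xi|^2)^{\frac{p-2}2}|\zeta|^2 .
\]
It therefore satisfies every assumption of the main theorem of \cite{CMMP}, with $p=q$, except that \eqref{radial} is replaced by \eqref{columns}.

Singular minimizers of smooth convex integrals were constructed by Ne\v cas \cite{Nec}, \v Sver\'ak and Yan \cite{SY1,SY2}, and Mooney and Savin \cite{MS}. In those works one starts from an explicit symmetric map and designs a density for it. We also use symmetry, but here the density is prescribed and the minimizer is not explicit.

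The proof has three ingredients. First, for even $p$, an average of $|DU\,M|^p$ over a compact set of directions $M$ is a finite sum, so it can be realized inside \eqref{F}. This is the principle behind Hilbert's identities \cite{Rez}; we use it in the form given by Seymour and Zaslavsky \cite{SZ}. We take as independent variable a rectangular matrix $X$, and as directions the matrices with orthonormal rows. Symmetry then forces the minimizer to be $U=\phi\,\Phi$, where $\phi$ is scalar and $\Phi(X)$ is the Pl\"ucker vector of the row space of $X$.

Second, the sizes of the matrices are chosen so that the row spaces of $X$ and $M$ always intersect. As a result, the directions in which $U$ is stretched most must change $\phi$ as well as $\Phi$. We express this through an explicit function $\psi$ which solves a Hamilton--Jacobi inequality, strictly so away from one cone. The idea of a subsolution that is strict outside a distinguished set comes from weak KAM theory \cite{FS}.

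Third, assuming that $U$ is too regular at the origin, we use a singular test function built from $\psi$ to bound the energy near that cone. Letting $p\to\infty$, in the manner of \cite{BDM}, we find that the bound is smaller than the growth of $U$ allows.

The dimensions produced by this argument are very large. It says nothing about $n=3$ or about $p$ close to $2$. The parity of $p$ is used only in the last section.

Section \ref{s:prel} contains the notation and a matrix inequality. The function $\psi$ is constructed in Section \ref{s:psi}, and the energy bound is proved in Section \ref{s:apriori}. In Section \ref{s:aux} we obtain singular minimizers of the averaged functional for all large real $p$, and in Section \ref{s:final} we deduce Theorem \ref{t:main}.

\section{Preliminary results}\label{s:prel}

Throughout, $b$ is a sufficiently large integer and
\begin{gather*}
r=b^2,\qquad J=b^3,\qquad \ell=J-r,\qquad d=J(J+\ell),\\
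a=\frac r{J^2-\ell},\qquad \varrho=\frac{aJ^2}{1+a},\qquad \alpha=\frac{r^2}{50J^3}=\frac1{50b^5}.
\end{gather*}
Note that $r\le\varrho\le rJ/(J-1)$. Constants $c,C$ may depend on $b$ and on quantities fixed in terms of $b$, but \emph{never on $p$}. Constants $C'$ may also depend on $p$ and on the map under consideration. Matrices carry the Euclidean norm.

Let $V\simeq\R^d$ be the space of $J\times(J+\ell)$ matrices. The subset $V_0$ of matrices of rank $J$ is open and connected, since its complement has codimension $\ell+1$. The group $O(J)\times O(J+\ell)$ acts by $X\mapsto O_1XO_2^T$. An invariant function on $V$ is identified with a symmetric function of the singular values $\sigma=(\sigma_1,\dots,\sigma_J)$. With $\one=(1,\dots,1)$ and $\bar\sigma=J^{-1}\sum\sigma_i$, we set
\[
\delta=|\sigma/\bar\sigma-\one| .
\]
This is a bounded function, homogeneous of degree zero.

Let $\St=\{M\in V: MM^T=I\}$, a compact connected manifold, and let $\mu$ be its invariant probability measure. Then
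\begin{equation}\label{moment}
\int_{\St}(X\cdot M)(X'\cdot M)\,d\mu(M)=\frac{X\cdot X'}{J+\ell}\qquad(X,X'\in V).
\end{equation}
A subscript $M$ denotes the derivative in the direction $M$.

The target space is $\bigwedge^J\R^{J+\ell}\simeq\R^N$, with $N=\binom{J+\ell}J$. If $X\in V_0$ has rows $X_1,\dots,X_J$, let
\[
\Phi(X)=\frac{X_1\wedge\dots\wedge X_J}{|X_1\wedge\dots\wedge X_J|},\qquad\text{so that}\qquad \Phi(O_1XO_2^T)=\det O_1\,(\wedge^JO_2)\,\Phi(X).
\]
A product $\phi\Phi$ is understood to be zero outside $V_0$. Since $|\Phi|=1$, for scalar functions $\phi,\zeta$ we have
\[
(\phi\Phi)_M\cdot(\zeta\Phi)_M=\phi_M\zeta_M+\phi\zeta|\Phi_M|^2 .
\]
We write
\[
h[\phi]=h[\phi](X,M)=|(\phi\Phi)_M|=\big(\phi_M^2+\phi^2|\Phi_M|^2\big)^{\frac12}.
\]

Let $X=(\diag\sigma,0)\in V_0$ and $M=(A,B)$, where $A$ is $J\times J$ and $B$ is $J\times\ell$. Then
\begin{equation}\label{diag}
|\Phi_M|^2=\sum_i\frac{(BB^T)_{ii}}{\sigma_i^2},\qquad \phi_M=\sum_i\phi_{\sigma_i}A_{ii}.
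\end{equation}
The second formula holds for invariant $\phi$ at points of differentiability with distinct singular values. Near a point of $V_0$ with distinct singular values, the map $X\mapsto\sigma$ is a smooth submersion. Hence invariant statements hold for a.e.\ $X$ if and only if they hold for a.e.\ $\sigma$.

For $S\subset\{1,\dots,J\}$ with $\ell$ elements, let $\pi_S\in\R^J$ have entries $a$ on $S$ and $1$ off $S$. Take $A=\diag\pi_S$, and let $B$ have columns $\sqrt{1-a^2}\,e_i$, $i\in S$. This gives an element of $\St$ at which $h[\phi]^2$ equals
\begin{equation}\label{eS}
e_S[\phi](\sigma):=(\pi_S\cdot\nabla\phi)^2+(1-a^2)\,\phi^2\sum_{i\in S}\sigma_i^{-2}.
\end{equation}

The auxiliary density, defined on linear maps $\xi:V\to\R^N$, is
\begin{equation}\label{G}
G_{m,\varepsilon}(\xi)=\int_{\St}\big(m^2+|\xi M|^2\big)^{\frac p2}\,d\mu(M)+\varepsilon|\xi|^p .
\end{equation}
It is strictly convex and, by \eqref{moment}, coercive with $p$-growth. We shall pass from \eqref{G} to \eqref{F} by the following theorem of Seymour and Zaslavsky \cite{SZ}.

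\begin{lemma}\label{l:SZ}
Let $\mu$ be a Borel probability measure on a path-connected space, positive on nonempty open sets, and let $P$ be a continuous integrable map into $\R^k$. Then there are finitely many points $M_1,\dots,M_n$ with $\frac1n\sum_iP(M_i)=\int P\,d\mu$.
\end{lemma}

For $y,\nu\in[0,1)$ set
\[
Y(y)=\frac{\ell y}{\ell+\varrho y},\qquad H(y,\nu)=\ell+\varrho y+\frac{r(\nu-y)}{1-Y(y)},
\]
and let
\[
\nu_*=\frac J{J^2-\varrho},\qquad H_*=\frac{J^2}{J^2-\varrho}\Big(\ell+\frac{r^2}{J^2-\ell}\Big).
\]

\begin{lemma}\label{l:matrix}
Let $W$ be a diagonal $J\times J$ matrix with $\nu:=|W|^2<1$, and let $(A,B)\in\St$. There is an orthogonal projection $Q$ of rank $r$ such that, with $y=\nu-|WQ|^2\in[0,\nu]$,
\begin{align}
\tr\big((I+\varrho W^2)BB^T\big)&\le\ell+\varrho y,\label{m1}\\
(\tr WA)^2+\tr\big((I+\varrho W^2)BB^T\big)&\le H(y,\nu).\label{m2}
\end{align}
If moreover $\nu\ge\nu_*$, then
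\begin{equation}\label{m3}
H(y,\nu)\le H_*+\frac r{1-\nu}\,(\nu-\nu_*).
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank $\ell$ whose range contains the columns of $B$. Put $Q=I-P$ and $Z=PA$, so that $y=|WP|^2$. From $AA^T+BB^T=I$ and $QB=0$ we get $|QA|^2=r$ and $BB^T=P-ZZ^T$. Hence
\[
\tr\big((I+\varrho W^2)BB^T\big)=\ell+\varrho y-z^2,\qquad z^2:=\tr\big(Z^T(I+\varrho W^2)Z\big),\quad z\ge0,
\]
which proves \eqref{m1}.

Choose an orthonormal basis $v_1,\dots,v_\ell$ of the range of $P$ for which the vectors $Wv_j$ are mutually orthogonal. Write $y_j=|Wv_j|^2$ and $Z=\sum v_jz_j^T$. Then $\sum y_j=y$ and $z^2=\sum(1+\varrho y_j)|z_j|^2$. By the inequalities of Cauchy--Schwarz and Jensen,
\[
|\tr WZ|\le\sum_j\sqrt{y_j}\,|z_j|\le z\Big(\sum_j\frac{y_j}{1+\varrho y_j}\Big)^{\frac12}\le z\sqrt{Y(y)} .
\]
Also $|\tr WQA|\le|WQ|\,|QA|=\sqrt{r(\nu-y)}$. Since $(x+z\sqrt Y)^2-z^2\le x^2/(1-Y)$ for $0\le Y<1$, we obtain \eqref{m2}.

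Let $y_0=\ell/(\ell-\varrho)>1$. The function $H(\cdot,\nu_*)$ is the sum of an affine function and of
\[
\frac{r(\nu_*-y_0)(\ell+\varrho y_0)}{(\ell-\varrho)(y_0-y)},
\]
so it is concave on $[0,1)$. At $y_*=\ell/(J^2-\varrho)$ we have $Y=\ell/J^2$ and $Y'=(J^2-\varrho)^2/J^4$. Therefore
\[
H(y_*,\nu_*)=H_*,\qquad H_y(y_*,\nu_*)=\varrho-aJ^2+a^2(J^2-\varrho)=0,
\]
the last equality by the definition of $\varrho$. Thus $H(\cdot,\nu_*)\le H_*$. Finally, $H$ is affine in $\nu$ with slope $r/(1-Y(y))$, and $Y(y)\le y\le\nu$. This gives \eqref{m3}.
\end{proof}

\section{A comparison function}\label{s:psi}

\begin{proposition}\label{p:psi}
There is an invariant Lipschitz function $\psi$ on $V$, positively homogeneous of degree one, nondecreasing in each $\sigma_i$, smooth in $\sigma$ near $\one$, and with $c\,\sigma_{\min}\le\psi\le\sigma_{\min}$, such that for a.e.\ $X$ and every $M\in\St$
\begin{align}
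h[\psi]&\le1-c_1\delta^2,\label{strict}\\
\psi^2|\Phi_M|^2&\le1-\alpha,\label{tang}
\end{align}
where $c_1=c_1(b)>0$. Moreover,
\begin{equation}\label{tight}
e_S[\psi](\one)=1\qquad\text{for every }S .
\end{equation}
\end{proposition}

\begin{proof}
\textsc{Step 1. Definition.} For $z\ge1/\sqrt2$ and $0\le\theta\le(2\varrho)^{-1/2}$ put
\[
\theta(z)=\sqrt{(1-z^2)_+/\varrho},\qquad\omega(\theta)=\frac\theta{\sqrt{1-\varrho\theta^2}},\qquad\Gamma(\theta)=\int_0^\theta\omega(t)^2\,dt .
\]
Then $\theta^3/3\le\Gamma(\theta)\le2\theta^3/3$. The function $z\mapsto\Gamma(\theta(z))$ is of class $C^1$, and
\begin{equation}\label{deriv}
-\varrho\,z\,\frac d{dz}\Gamma(\theta(z))=\theta(z).
\end{equation}
For $\sigma\in(0,\infty)^J$ define
\begin{equation}\label{psi0}
\psi_0(\sigma)=\max_{0<\Lambda\le\sqrt2\,\sigma_{\min}}\Lambda\,\exp\Big(-\varrho\sum_i\Gamma\big(\theta(\sigma_i/\Lambda)\big)\Big).
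\end{equation}
This function is symmetric, homogeneous of degree one and nondecreasing in each variable, and $\sigma_{\min}\le\psi_0\le\sqrt2\,\sigma_{\min}$. Monotonicity and homogeneity imply that it is locally Lipschitz. By Euler's identity,
\begin{equation}\label{l1}
\sum_i|(\psi_0)_{\sigma_i}|\le\psi_0/\sigma_{\min}\le\sqrt2\qquad\text{a.e.}
\end{equation}
So $\psi_0$, extended by zero, is a Lipschitz function on $V$.

By \eqref{deriv}, the logarithm of the expression in \eqref{psi0} has derivative $1-\sum\theta(\sigma_i/\Lambda)$ with respect to $\log\Lambda$. Hence there is a unique maximum point $\Lambda$. At this point set
\[
z_i=\sigma_i/\Lambda,\quad\theta_i=\theta(z_i),\quad W=\diag(\omega(\theta_i)),\quad\nu=|W|^2,\quad\gamma=\frac{\psi_0^2}{\Lambda^2}=e^{-2\varrho\sum\Gamma(\theta_i)} .
\]
We have $\sum\theta_i\le1$, with equality if $\Lambda<\sqrt2\,\sigma_{\min}$. Moreover,
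\begin{equation}\label{basic}
\nu\le2\max_i\theta_i\le\sqrt{2/\varrho},\qquad\frac{\psi_0^2}{\sigma_i^2}=\frac\gamma{z_i^2}\le\gamma\big(1+\varrho\,\omega(\theta_i)^2\big).
\end{equation}

At $\sigma=\one$ we have $\theta_i=1/J$, $z_i^2=1-\varrho/J^2$ and $\nu=\nu_*$. The implicit function theorem shows that $\psi_0$ is smooth near $\one$. Let $\gamma_*$ be the value of $\gamma$ at $\one$. Since $\nabla\psi_0(\one)=\psi_0(\one)\one/J$,
\begin{align*}
e_S[\psi_0](\one)&=\psi_0(\one)^2\Big(\frac{(r+\ell a)^2}{J^2}+\ell(1-a^2)\Big)\\
&=\psi_0(\one)^2\Big(\ell+\frac{r^2}{J^2-\ell}\Big)=\gamma_*H_*=:h_*^2 .
\end{align*}
Note that $h_*^2\ge(1-2b^{-4})\ell$. We define $\psi=\psi_0/h_*$, so that \eqref{tight} holds. It remains to prove \eqref{strict} and \eqref{tang} at a point $X=(\diag\sigma,0)$ where \eqref{diag} applies.

\smallskip
\textsc{Step 2. The case $\Lambda=\sqrt2\,\sigma_{\min}$.} One of the $\theta_i$ equals $(2\varrho)^{-1/2}$, so $\gamma\le\exp\big(-1/(3\sqrt{2\varrho})\big)$. By \eqref{l1}, $(\psi_0)_M^2\le2\gamma$. Together with \eqref{basic} and \eqref{m1} this gives
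\[
h[\psi_0]^2\le\big(2+\ell+\sqrt{2\varrho}\big)\exp\Big(-\frac1{3\sqrt{2\varrho}}\Big)\le\Big(1-\frac1{5b}\Big)h_*^2 ,
\]
because $\varrho\sim b^2$, $\ell\sim b^3$ and $3\sqrt2<5$. This implies both \eqref{strict} and \eqref{tang}.

\smallskip
\textsc{Step 3. The case $\Lambda<\sqrt2\,\sigma_{\min}$: proof of \eqref{strict}.} Now $\sum\theta_i=1$, and $\nu\ge\nu_*$ because $\omega^2$ is convex. The expression in \eqref{psi0}, with $\Lambda$ frozen, touches $\psi_0$ from below at $\sigma$. So \eqref{deriv} gives
\[
(\psi_0)_{\sigma_i}=\psi_0\,\theta_i/\sigma_i=\sqrt\gamma\,\omega(\theta_i).
\]
By \eqref{diag}, \eqref{basic} and Lemma \ref{l:matrix},
\begin{equation}\label{hH}
h[\psi_0]^2\le\gamma H(y,\nu),\qquad\psi_0^2|\Phi_M|^2\le\gamma(\ell+\varrho y).
\end{equation}

Let $k=16/(15J)$. For large $b$ we have $r/((1-\nu)H_*)\le k\varrho$. Hence \eqref{m3} yields
\[
\log\frac{\gamma H(y,\nu)}{\gamma_*H_*}\le-\varrho\sum_i\big(g(\theta_i)-g(1/J)\big),\qquad g:=2\Gamma-k\omega^2 .
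\]
With $t=\varrho\theta^2\le1/2$,
\[
(\omega^2)'=\frac{2\theta}{(1-t)^2}\ge2\theta,\qquad(\omega^2)''=\frac{2+6t}{(1-t)^3}\le2+76t\le2+76\sqrt\varrho\,\theta .
\]
Since $k\sqrt\varrho\to0$ as $b\to\infty$, we get $g''\ge\frac72\theta-2k$. Thus $g-(\frac7{12}\theta^3-k\theta^2)$ is convex. As the $\theta_i$ have mean $1/J$, Jensen's inequality gives
\[
\sum_i\big(g(\theta_i)-g(1/J)\big)\ge\sum_i\Big(\theta_i-\frac1J\Big)^2\Big(\frac7{12}\Big(\theta_i+\frac2J\Big)-k\Big)\ge\frac{\Delta^2}{10J},
\]
where $\Delta^2=\sum(\theta_i-1/J)^2$. We conclude that
\begin{equation}\label{deficit}
\gamma H(y,\nu)\le h_*^2\exp\Big(-\frac{r\Delta^2}{10J}\Big).
\end{equation}

If all the $\theta_i$ are positive, then $\sigma_i=\Lambda\sqrt{1-\varrho\theta_i^2}$, and so $\delta\le C\Delta$. Otherwise $\Delta\ge1/J$, and again $\delta\le C\Delta$. Since $\delta$ is bounded, \eqref{hH} and \eqref{deficit} imply \eqref{strict}.

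\smallskip
\textsc{Step 4. The same case: proof of \eqref{tang}.} If $\Delta\ge\sqrt r/(2J)$, then \eqref{deficit} gives
\[
h[\psi]^2\le e^{-r^2/(40J^3)}\le1-\alpha .
\]
Otherwise, since $\omega(\theta)\ge\theta$ and $Q$ has rank $r$,
\[
\sqrt{\nu-y}=|WQ|\ge|\diag(\theta_i)\,Q|\ge\frac{\sqrt r}J-\Delta\ge\frac{\sqrt r}{2J}.
\]
As $H(y,\nu)\le2J$, it follows that
\[
\ell+\varrho y\le H(y,\nu)-\frac{r^2}{4J^2}\le\Big(1-\frac{r^2}{8J^3}\Big)H(y,\nu).
\]
Now \eqref{tang} follows from \eqref{hH} and \eqref{deficit}.
\end{proof}

For a small $\delta_0>0$ let
\[
K=\{X\in V_0:\delta(X)<\delta_0\},\qquad D=K\cap\{\psi<1\}.
\]
Outside $K$, the gain in \eqref{strict} is of order $\delta_0^2$. The next lemma shows that in $D$ the function $\psi$ is maximal, up to an error of the smaller order $\delta_0^3$.

\begin{lemma}\label{l:max}
There is $C_1=C_1(b)$ such that the following holds for all small $\delta_0$. If $\phi\ge0$ is invariant and locally Lipschitz in $D$, and $h[\phi]\le1$ for a.e.\ $X\in D$ and every $M\in\St$, then $\phi\le(1+C_1\delta_0^3)\psi$ in $D$.
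\end{lemma}

\begin{proof}
We work in the variable $\sigma$, with constants independent of $\delta_0$. By assumption, $e_S[\phi]\le1$ a.e.; in particular $\phi\le C|\sigma|$.

The function $e_S[\psi]$ is homogeneous of degree zero and smooth near $\one$. By \eqref{strict} and \eqref{tight} it attains its maximum $1$ there. Hence $e_S[\psi]\ge1-C\delta^2$ in $K$. By \eqref{eS}, a.e.\ on the set $\{\phi>\psi\}$ we therefore have
\[
(\pi_S\cdot\nabla\phi)^2\le(\pi_S\cdot\nabla\psi)^2+C\delta^2 .
\]
Since $\pi_S\cdot\nabla\psi\ge c$ in $K$, the function $v=(\phi-\psi)_+$ satisfies
\begin{equation}\label{transport}
\pi\cdot\nabla v\le C\delta^2\qquad\text{a.e.}
\end{equation}
for $\pi=\pi_S$, and hence for every $\pi$ in the convex hull of the $\pi_S$. By mollification, \eqref{transport} can be integrated along any segment of direction $\pi$ contained in $D$.

The vectors $\pi_S$ are the permutations of one nonconstant vector with positive entries. So their convex hull contains all the vectors $\bar\pi\one+\zeta$ with $\sum\zeta_i=0$ and $|\zeta|\le c_0$, where $\bar\pi=(r+\ell a)/J$ and $c_0>0$. Taking $\zeta=0$ and integrating from the origin, we find $v=0$ on the ray $\{\delta=0\}$.

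Now let $\sigma=\bar\sigma(\one+\zeta)\in D$ with $|\zeta|=\delta>0$, and set
\[
\pi=\bar\pi\one+c_0\zeta/\delta,\qquad s=\bar\sigma\delta/c_0 .
\]
Then $\sigma-s\pi=\bar\sigma(1-\bar\pi\delta/c_0)\one$ lies on that ray. The segment from this point to $\sigma$ is contained in $D$, because the cone $\{\delta<\delta_0\}$ is convex in $\sigma$ and $\psi$ is monotone. Therefore $v(\sigma)\le C\delta_0^2s\le C_1\delta_0^3\psi(\sigma)$.
\end{proof}

From now on we set
\[
L=1-\tfrac12c_1\delta_0^2,\qquad\eta=\tfrac15c_1\delta_0^2,\qquad c_2=L-(1+2\eta)(1-c_1\delta_0^2)>0 .
\]
We fix $\delta_0$ so small that Lemma \ref{l:max} applies, $L\ge1/2$, and
\begin{equation}\label{choice}
L(1+C_1\delta_0^3)<1-\eta,\qquad(1+2\eta)^2(1-\alpha)\le\Big(1-\frac\alpha2\Big)L^2 .
\end{equation}

\begin{lemma}\label{l:largep}
For every $C_2>0$ there is $p_1$ with the following property. Let $p\ge p_1$, and let $\phi\in W^{1,p}(D)$ be invariant, with $0\le\phi\le1$ and
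\[
\int_D\int_{\St}h[\phi]^p\,d\mu\,dX\le C_2L^p .
\]
Then $\phi<1-\eta$ on $K\cap\{\psi=1\}$.
\end{lemma}

\begin{proof}
The function $\delta^2=J^2|X|^2(\tr\sqrt{XX^T})^{-2}-J$ is smooth on $V_0$ and has no critical points where it is positive. Thus $D'=D\cap\{\psi>1/2\}$ is bi-Lipschitz equivalent to the product of an interval and a smooth domain of the unit sphere. In particular, Morrey's embedding holds on $D'$ up to the boundary.

Suppose that the conclusion fails for functions $\phi_j$ and exponents $p_j\to\infty$. By H\"older's inequality, for each fixed $s<\infty$,
\[
\limsup_j\|h[\phi_j]\|_{L^s(D\times\St)}\le L|D|^{1/s}.
\]
By \eqref{moment}, a subsequence converges to an invariant function $\phi$, weakly in every $W^{1,s}(D)$ and uniformly on $\overline{D'}$. Using lower semicontinuity and letting $s\to\infty$, we get $h[\phi]\le L$ a.e.\ in $D\times\St$. By continuity in $M$, this holds for a.e.\ $X$ and every $M$. Lemma \ref{l:max}, applied to $\phi/L$, and \eqref{choice} give $\max_{\overline{D'}}\phi<1-\eta$. This contradicts the uniform convergence.
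\end{proof}

\section{The a-priori estimate}\label{s:apriori}

Let $p\ge2d$ and set
\begin{equation}\label{exps}
\lambda=\frac6\alpha=300b^5,\qquad\kappa=d-\lambda-2,\qquad\beta=\frac\kappa p\le\frac12,\qquad\Psi=\psi^{1-\beta},\qquad w=\psi^{-\beta}.
\end{equation}
Since $d\ge b^6$, we have $\kappa\ge(1-301/b)\,d>0$. Fix $\vartheta\in(0,1)$, independent of $p$, such that
\begin{equation}\label{theta}
\sqrt J\,\vartheta\le\min\{c_2,\ \alpha L/6\},\qquad\vartheta|X|\le\eta\,\psi(X)\quad\text{in }K .
\end{equation}
Because $\psi\le|X|$, it follows that $\vartheta|X|^{1-\beta}\le\eta\Psi$ in $K$.

\begin{proposition}\label{p:apriori}
For every $p\ge2d$ there is $\varepsilon_1(p)>0$ with the following property. Let $0\le m,\varepsilon\le\varepsilon_1(p)$, and let $U=\phi\Phi$, $\phi\ge0$, be a local minimizer of $\int G_{m,\varepsilon}(DU)\,dX$ in the ball $B_{2/\vartheta^2}\subset V$. Assume that
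\begin{equation}\label{hyp}
\phi\le C'|X|^{1-\beta}\quad\text{near the origin},\qquad\phi\le\Psi\quad\text{in }D .
\end{equation}
Then, with $C$ independent of $p$ and of $C'$,
\begin{equation}\label{apriori}
\int_{D\cap\{\phi<1-\eta\}}\int_{\St}h[\phi]^p\,d\mu\,dX\le CL^p .
\end{equation}
\end{proposition}

\begin{proof}
Write $h=h[\phi]$. By \eqref{moment}, the Euler system tested with $\zeta\Phi$ reads
\begin{equation}\label{euler}
\iint\Big((m^2+h^2)^{\frac{p-2}2}+\varepsilon(J+\ell)|DU|^{p-2}\Big)\big(\phi_M\zeta_M+\phi\zeta|\Phi_M|^2\big)\,d\mu\,dX=0 .
\end{equation}
Fix a smooth nondecreasing function $\chi$ which is $0$ up to $1/(1+2\eta)$ and $1$ from $1/(1+\eta)$ on. We shall take
\[
\zeta=\chi(\Psi/\Theta)\,(\Theta^{-\lambda}-1)_+,\qquad\text{where}\quad\Theta=\phi+\vartheta|X|^{1-\beta}.
\]
This function vanishes outside $E=\{\Theta<1,\ \Theta<(1+2\eta)\Psi\}$.

In $E$ we have
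\[
|X|\le\vartheta^{-2},\qquad(\vartheta/2)^2|X|\le\psi\le|X|,\qquad w\ge|X|^{-\beta}\ge\vartheta .
\]
Consequently $\Theta^{-\lambda-1}\le C|X|^{-\lambda-1}$ and $w^p=\psi^{-\kappa}\le C|X|^{-\kappa}$ there. Since $\kappa+\lambda+1=d-1$,
\begin{equation}\label{finite}
\int_E\Theta^{-\lambda-1}w^p\,dX\le C .
\end{equation}
By \eqref{strict}, \eqref{tang} and \eqref{choice}, a.e.\ in $E$ we also have
\begin{equation}\label{pointwise}
|\Theta_M-\phi_M|\le\sqrt J\,\vartheta w,\qquad|\Psi_M|\le w|\psi_M|\le w,\qquad\Theta^2|\Phi_M|^2\le\Big(1-\frac\alpha2\Big)L^2w^2 .
\end{equation}

\smallskip
\textsc{Admissibility of $\zeta$.} The first assumption in \eqref{hyp} and Caccioppoli's inequality give $\int_{B_t}|DU|^p\le C't^{d-\kappa}$ for small $t$. In $E$,
\[
|D(\zeta\Phi)|+\frac\zeta{|X|}\le C|X|^{-\lambda-1}(|DU|+w).
\]
Hence
\[
\int_{B_{2t}\setminus B_t}(1+|DU|)^{p-1}\Big(|D(\zeta\Phi)|+\frac\zeta t\Big)dX\le C't^{d-\kappa-\lambda-1}=C't .
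\]
We may therefore cut $\zeta$ off in $B_{2t}$, use it in \eqref{euler}, and let $t\to0$. All the integrals converge absolutely.

In $E$ we write $-(\phi_M\zeta_M+\phi\zeta|\Phi_M|^2)=I_1+I_2$, where
\begin{align*}
I_1&=\chi\,\Big(\lambda\Theta^{-\lambda-1}\phi_M\Theta_M-(\Theta^{-\lambda}-1)\,\phi|\Phi_M|^2\Big),\\
I_2&=\chi'\,\Theta^{-2}(\Theta^{-\lambda}-1)\,\phi_M\big(\Psi\Theta_M-\Theta\Psi_M\big),
\end{align*}
and $\chi,\chi'$ are evaluated at $\Psi/\Theta$. By \eqref{pointwise},
\begin{equation}\label{crude}
|I_1|+|I_2|\le C\,\Theta^{-\lambda-1}(h+w)^2 .
\end{equation}

\smallskip
\textsc{Estimate of $I_1$ where $h>Lw$.} By \eqref{pointwise},
\[
\phi^2|\Phi_M|^2\le\Theta\phi|\Phi_M|^2\le\Theta^2|\Phi_M|^2\le(1-\alpha/2)h^2 .
\]
Hence $\phi_M^2\ge\alpha h^2/2$. By \eqref{theta},
\[
\phi_M\Theta_M\ge\frac\alpha2h^2-\sqrt J\,\vartheta\,wh\ge\frac\alpha3h^2 .
\]
Since $\lambda\alpha/3=2$, we obtain
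\begin{equation}\label{I1}
I_1\ge\chi\,\Theta^{-\lambda-1}h^2 .
\end{equation}

\smallskip
\textsc{Estimate of $I_2$ where $h>Lw$.} If $\chi'\ne0$ at $X\in E$, then $(1+\eta)\Psi<\Theta<1$. Such a point is not in $K$. Indeed, otherwise it would be in $D$, where $\Theta\le(1+\eta)\Psi$ by \eqref{hyp} and \eqref{theta}.

Thus $h[\psi]\le1-c_1\delta_0^2$ at $X$. Using $\phi\le(1+2\eta)w\psi$ and the definition of $c_2$, we get
\begin{align*}
\phi_M^2&\ge w^2\big(L^2-(1+2\eta)^2\psi^2|\Phi_M|^2\big)\\
&\ge w^2\big(L^2-(L-c_2)^2+(1+2\eta)^2\psi_M^2\big)\ \ge\ w^2\big((1+2\eta)|\psi_M|+c_2\big)^2 .
\end{align*}
In the last step we used $(1+2\eta)|\psi_M|\le L-c_2$. By \eqref{theta} and \eqref{pointwise} it follows that $\Psi|\phi_M|\ge\Theta|\Psi_M|+\Psi|\Theta_M-\phi_M|$. Therefore
\begin{equation}\label{I2}
I_2\ge0 .
\end{equation}

\smallskip
\textsc{The set where $h\le Lw$.} If $m\le\vartheta L/\sqrt p$, then on this set $(m^2+h^2)^{\frac{p-2}2}\le2(Lw)^{p-2}$. By \eqref{crude} and \eqref{finite},
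\begin{equation}\label{low}
\iint_{\{X\in E,\ h\le Lw\}}\Big((m^2+h^2)^{\frac{p-2}2}|I_1+I_2|+\Theta^{-\lambda-1}h^p\Big)\,d\mu\,dX\le CL^p .
\end{equation}

\smallskip
\textsc{The term containing $\varepsilon$.} Its weight does not depend on $M$. By \eqref{moment}, integrating $I_1+I_2$ over $\St$ replaces products of directional derivatives by scalar products of gradients, up to the factor $1/(J+\ell)$. By \eqref{pointwise}, the quantities $|\nabla\Theta-\nabla\phi|$, $|\nabla\Psi|$ and $\Theta|D\Phi|$ are at most $Cw$. Hence there is $C_3$ such that $\int_{\St}(I_1+I_2)\,d\mu\ge0$ wherever $|\nabla\phi|\ge C_3w$. At the other points of $E$ we have $|DU|\le Cw$. So \eqref{crude} and \eqref{finite} give
\begin{equation}\label{iso}
\varepsilon(J+\ell)\iint|DU|^{p-2}(I_1+I_2)\,d\mu\,dX\ge-\varepsilon\,C^p\ge-L^p,
\end{equation}
provided $\varepsilon$ is small in terms of $p$.

\smallskip
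Inserting \eqref{I1}--\eqref{iso} in \eqref{euler}, we arrive at
\[
\int_E\int_{\St}\chi\,\Theta^{-\lambda-1}h^p\,d\mu\,dX\le CL^p .
\]
On $D\cap\{\phi<1-\eta\}$ we have $\Theta<1$ and $\Theta\le(1+\eta)\Psi$. This set is therefore contained in $E$, and $\chi=1$ on it. This proves \eqref{apriori}.
\end{proof}

\section{An auxiliary functional: singular minimizers}\label{s:aux}

The map $\psi\Phi$ is Lipschitz on $V$: it is continuous, it vanishes outside $V_0$, and its gradient is bounded in $V_0$. For $p\ge2d$, let $U=U_{m,\varepsilon}$ be the unique solution of
\begin{equation}\label{dirichlet}
\min\Big\{\int_{B_1}G_{m,\varepsilon}(DU)\,dX:\ U\in\psi\Phi+W^{1,p}_0(B_1;\R^N)\Big\},
\end{equation}
where $B_1$ is the unit ball of $V$. Since $p>d$, the map $U$ is H\"older continuous on $\overline{B_1}$.

\begin{lemma}\label{l:sym}
We have $U=\phi\Phi$, where $\phi=|U|$ is invariant and vanishes outside $V_0$. If $m=\varepsilon=0$, then $\phi>0$ in $V_0\cap B_1$.
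\end{lemma}

\begin{proof}
By uniqueness,
\[
U(O_1XO_2^T)=\det O_1\,(\wedge^JO_2)\,U(X).
\]
So $|U|$ is invariant. Let $\Pi$ be the row space of $X$. Take $O_1=I$, and let $O_2$ run through the reflections along an orthonormal basis of $\Pi^\perp$. These fix $X$, and we obtain $U(X)\in\bigwedge^J\Pi$. Thus $U=0$ outside $V_0$, and $U$ is a scalar multiple of $\Phi$ in $V_0$.

The map $|U|\Phi$ is continuous and vanishes outside $V_0$. In $V_0$ it is a Sobolev map whose directional derivatives have the same norms as those of $U$. It is therefore admissible in \eqref{dirichlet} and has the same energy as $U$. By uniqueness, $U=|U|\Phi$.

For the positivity we use Moser's logarithmic estimate. Let $m=\varepsilon=0$, $t>0$ and $0\le\varphi\in C_0^\infty(V_0\cap B_1)$. Put $v=\log(\phi+t)$ and $k=h[\phi]/(\phi+t)$, so that $k^2-C'\le v_M^2\le k^2$ on the support of $\varphi$. Taking $\zeta=\varphi^p(\phi+t)^{1-p}$ in \eqref{euler}, we get
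\[
\iint\varphi^pk^p\le C'\iint\big(\varphi^{p-1}k^{p-1}+\varphi^pk^{p-2}\big).
\]
By Young's inequality, $\nabla v$ is bounded in $L^p_{\rm loc}(V_0\cap B_1)$, uniformly in $t$. Since $p>d$, the oscillation of $v$ is locally bounded, uniformly in $t$. As $V_0\cap B_1$ is connected, $\phi$ is either positive or identically zero there. The boundary values exclude the second possibility.
\end{proof}

\begin{theorem}\label{t:aux}
There is $p_0=p_0(b)$ such that for every real $p\ge p_0$ there is $\varepsilon_2>0$ with the following property. If $0\le m,\varepsilon\le\varepsilon_2$, the solution of \eqref{dirichlet} satisfies
\begin{equation}\label{blowup}
U(0)=0,\qquad\limsup_{X\to0}\frac{|U(X)|}{|X|^{1-\kappa/p}}=+\infty .
\end{equation}
In particular, $DU$ does not belong to $L^{pd/\kappa}$ in any neighborhood of the origin.
\end{theorem}

\begin{proof}
By Lemma \ref{l:sym}, $U(0)=0$. Suppose that the upper limit in \eqref{blowup} is finite. Put $t_0=\vartheta^2/2$ and
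\[
q=\sup\{\phi(X)/\Psi(X):\ X\in K,\ \psi(X)\le t_0\}.
\]
The points involved lie in $B_1$ by \eqref{theta}. Since $\psi$ is comparable to $|X|$ in $K$, we have $q<\infty$.

As $(m,\varepsilon)\to0$, the maps $U_{m,\varepsilon}$ are bounded in $W^{1,p}$, and every weak limit solves \eqref{dirichlet} with $m=\varepsilon=0$. So they converge uniformly to $U_{0,0}$. By Lemma \ref{l:sym} there is $q_0(p)>0$ such that $q\ge q_0(p)$ for all small $m,\varepsilon$.

Choose $X_0\in K$ with $t:=\psi(X_0)\le t_0$ and $\phi(X_0)>(1-\eta)q\Psi(X_0)$, and set
\[
\tilde\phi(X)=\frac{\phi(tX)}{q\,t^{1-\beta}} .
\]
Then $\tilde\phi\Phi$ is a local minimizer in $B_{2/\vartheta^2}$ for the density $G_{\tilde m,\varepsilon}$, where $\tilde m=mt^\beta/q\le m/q_0(p)$. It satisfies \eqref{hyp}, and
\begin{equation}\label{touch}
\tilde\phi(X_1)>1-\eta\qquad\text{at the point }X_1=X_0/t\in K\cap\{\psi=1\}.
\end{equation}
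If $\varepsilon_2$ is small in terms of $p$, Proposition \ref{p:apriori} applies to $\tilde\phi$.

Let $\hat\phi=\min\{\tilde\phi,1-\eta\}$. Almost everywhere on $D\cap\{\tilde\phi\ge1-\eta\}$, by \eqref{tang} and \eqref{choice},
\[
h[\hat\phi]=(1-\eta)|\Phi_M|\le\Psi|\Phi_M|\le Lw .
\]
Moreover $\int_Dw^p=\int_D\psi^{-\kappa}<\infty$, because $\kappa<d$. Together with \eqref{apriori}, this gives
\[
\int_D\int_{\St}h[\hat\phi]^p\,d\mu\,dX\le C_2L^p,
\]
with $C_2$ depending only on $b$. Take $p_0=\max\{2d,p_1\}$, where $p_1$ is given by Lemma \ref{l:largep} for this $C_2$. Then $\hat\phi(X_1)<1-\eta$, which contradicts \eqref{touch}. This proves \eqref{blowup}.

If $DU$ were in $L^{pd/\kappa}$ near the origin, Morrey's embedding would give $|U(X)|\le C'|X|^{1-\kappa/p}$ there, against \eqref{blowup}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:final}

Given $\tau>1$, fix $b$ so large that all the preceding results hold and $d/\kappa\le\tau$. This is possible because $\kappa\ge(1-301/b)\,d$. The choice of $b$ determines $N$, and we take $p_0$ from Theorem \ref{t:aux}.

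Let $p\ge p_0$ be an even integer. We apply Lemma \ref{l:SZ} on $\St$ to the vector of all monomials of degree at most $p$. We obtain $M_1,\dots,M_n\in\St$ such that
\[
\frac1n\sum_{i=1}^nP(M_i)=\int_{\St}P\,d\mu\qquad\text{for every polynomial $P$ of degree at most }p .
\]
Define $T:\R^n\to V$ by $Tx=\sum x_iM_i$. By \eqref{moment}, $|\xi T|^2=n|\xi|^2/(J+\ell)$ for every linear map $\xi:V\to\R^N$; in particular $T$ is onto. Since $p$ is even, $(m^2+|\xi M|^2)^{p/2}$ is a polynomial of degree at most $p$ in $M$. Hence
\begin{equation}\label{embed}
f(\xi T)=n\,G_{m,\varepsilon'}(\xi),\qquad\varepsilon'=\frac\varepsilon n\Big(\frac n{J+\ell}\Big)^{\frac p2}.
\end{equation}
We choose $\varepsilon_0>0$ so that $\varepsilon\le\varepsilon_0$ implies $\varepsilon'\le\varepsilon_2$.

If $m=0$, let $U=U_{0,\varepsilon'}$. If $m>0$, let $U=(m/\varepsilon_2)\,U_{\varepsilon_2,\varepsilon'}$. In both cases $U$ is a H\"older continuous local minimizer for the density $G_{m,\varepsilon'}$ in the unit ball of $V$. By Theorem \ref{t:aux}, $DU$ is not in $L^{\tau p}$ in any neighborhood of the origin.

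Let $\Omega$ be a ball centered at the origin of $\R^n$ whose closure is mapped by $T$ into the unit ball of $V$, and set
\[
u(x)=U(Tx).
\]
Then $u\in W^{1,p}(\Omega;\R^N)$ is H\"older continuous, and $Du(x)=DU(Tx)\,T$.

Choose linear coordinates $x=(X,x')$ in which $Tx=X$ and the Lebesgue measure is $dX\,dx'$. For $\varphi\in C_0^\infty(\Omega;\R^N)$ put $\bar\varphi(X)=\int\varphi(X,x')\,dx'$. Then $\int D\varphi\,dx'=D\bar\varphi\,T$. Differentiating \eqref{embed}, we get
\begin{align*}
\int_\Omega\langle f_\xi(Du),D\varphi\rangle\,dx&=\int\langle f_\xi(DU\,T),D\bar\varphi\,T\rangle\,dX\\
&=n\int\langle(G_{m,\varepsilon'})_\xi(DU),D\bar\varphi\rangle\,dX=0 .
\end{align*}
Since $f$ is convex, $u$ is a local minimizer of \eqref{F}. By Fubini's theorem, $Du$ is not in $L^{\tau p}$ in any neighborhood of the origin. Replacing $u(x)$ by $u(Rx)/R$, where $R$ is the radius of $\Omega$, we obtain a local minimizer in the unit ball which satisfies \eqref{notint}. \qed

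\end{document}
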